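# A short proof of the prediction-error bound for kernel approximations of the Koopman operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Philipp, Schaller, Worthmann, Peitz and Nüske bounded the finite-data error of the rank-$N$ kernel estimator of the Koopman operator. Their proof applies a Davis–Kahan theorem to each of the $N$ leading eigenvectors. We replace that argument by one scalar inequality and Parseval's identity. The new proof needs only the spectral gap at the cut-off, and its constant is smaller by a factor of at least $N(N+1)/2$. We also give a short proof of their exact variance formula. Finally, we show that the sample-size condition must involve the variances of both empirical covariance operators, as the original proof tacitly assumes.

## 1. Setting

Consider a Markov process on $\mathcal X\subset\mathbb R^d$ with invariant probability measure $\mu$, and fix a lag $t>0$. The Koopman operator
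$$(K\psi)(x)=\mathbb E[\psi(X_t)\mid X_0=x]$$
is a contraction on $L^2_\mu$. It fixes constants and preserves $\mu$-means.

Let $\kappa$ be a continuous, real, positive definite kernel, with separable reproducing kernel Hilbert space $\mathbb H$ and feature map $\Phi(x)=\kappa(x,\cdot)$. Assume that $\varphi(x)=\kappa(x,x)$ lies in $L^2_\mu$. Let $S:\mathbb H\to L^2_\mu$ be the inclusion. In [1] the process solves a stochastic differential equation, and $S$ is injective with dense range. We need neither assumption unless we say so.

The data $(x_k,y_k)$, $0\le k<m$, each have the law of $(X_0,X_t)$ with $X_0\sim\mu$. There are two sampling schemes.

* **Independent sampling:** the pairs are independent.
* **Trajectory sampling:** $x_k=X_{kt}$ and $y_k=x_{k+1}$.

Write $(u\otimes v)\psi=\langle\psi,v\rangle u$. The covariance and cross-covariance operators, and their estimators, are
$$
\begin{aligned}
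C&=S^*S=\mathbb E[\Phi(x_0)\otimes\Phi(x_0)], & \hat C&=\frac1m\sum_k\Phi(x_k)\otimes\Phi(x_k),\\
T&=S^*KS=\mathbb E[\Phi(x_0)\otimes\Phi(y_0)], & \hat T&=\frac1m\sum_k\Phi(x_k)\otimes\Phi(y_k).
\end{aligned}
$$
Since $\|\Phi(x)\otimes\Phi(y)\|_{HS}^2=\varphi(x)\varphi(y)$, the variances
$$\sigma_m^2=m\,\mathbb E\|\hat T-T\|_{HS}^2,\qquad \sigma_{m,0}^2=m\,\mathbb E\|\hat C-C\|_{HS}^2$$
are finite. They are computed in Section 4.

Let $\lambda_1\ge\lambda_2\ge\cdots$ and $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$ be the eigenvalues of $C$ and $\hat C$, with orthonormal eigenbases $(f_i)$ and $(\hat f_j)$ of $\mathbb H$. Then $\sum_i\lambda_i=\|\varphi\|_1$. Fix $N<\dim\mathbb H$. Null vectors needed to complete either basis count as having index greater than $N$.

When $\lambda_N,\hat\lambda_N>0$, define the truncated inverses $A,\hat A$ by $Af_i=a_if_i$ and $\hat A\hat f_j=\hat a_j\hat f_j$, where
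$$
a_i=\begin{cases}1/\lambda_i,&i\le N,\\0,&i>N,\end{cases}
\qquad
\hat a_j=\begin{cases}1/\hat\lambda_j,&j\le N,\\0,&j>N.\end{cases}
$$
The truncated Koopman operator and its estimator are
$$K_N=AT,\qquad \hat K_N=\hat A\hat T.$$
These are the operators $K_N^t$ and $\hat K_N^{m,t}$ of [1]. Errors are measured in the norm $\|X\|_{\mathbb H\to L^2_\mu}=\|SX\|$. An operator norm without a subscript is the usual one.

## 2. Known results and what is new

### The theorem of Philipp et al.

Theorem 4.1 of [1] assumes that all $\lambda_i$ are simple, and sets
$$
\delta_N=\min_{i\le N}\frac{\lambda_i-\lambda_{i+1}}2,\qquad
c_N=\frac1{\sqrt{\lambda_N}}+\frac{N+1}{\delta_N\lambda_N}\,(1+\|\varphi\|_1)\,\|\varphi\|_1^{1/2}.
$$
For $0<\varepsilon<\delta_N$ and $0<\delta<1$, it asserts that
$$
m\ge\max\Big\{N,\frac{2s^2}{\varepsilon^2\delta}\Big\}
\quad\Longrightarrow\quad
\mathbb P\big(\|K_N-\hat K_N\|_{\mathbb H\to L^2_\mu}\le c_N\varepsilon\big)\ge1-\delta. \tag{1}
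$$

Here $s^2$ must be read as $\max\{\sigma_m^2,\sigma_{m,0}^2\}$. The printed statement displays only the variance of $\hat T$, but the first sentence of its proof uses that variance for $\hat C$ as well. Section 5 shows that (1) is false in general with $s^2=\sigma_m^2$.

The proof in [1] introduces an intermediate estimator and separates eigenvalue errors from eigenvector errors. It then bounds $N$ differences of rank-one projections with a Davis–Kahan theorem, which is proved in an appendix together with a lemma on such differences. The other main results of [1] are an exact formula for $\sigma_m^2$ (Theorem 3.1) and a bound on the full error when $\mathbb H$ is Koopman-invariant (Theorem 4.5).

### Related work

The sequel [2] extends the prediction bound to non-invariant sampling measures by an analogous proof. The paper [3] computes both variances for finite dictionaries.

Kostic, Lounici, Novelli and Pontil [4] obtain sharp rates for a regularized version of $\hat K_N$, using gap conditions only at the cut-off. They assume a bounded kernel and conditions on regularity and spectral decay. Their proof combines spectral projector perturbation with two Bernstein inequalities. Wahl [5] treats principal component regression with independent sub-Gaussian data. Kachaiev, Villa and Rosasco [6] treat ridge estimators under uniform geometric ergodicity. These results have different hypotheses from (1). I know of no earlier proof of (1) simpler than that of [1].

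### The result

**Theorem 1.** *Suppose that $\gamma=(\lambda_N-\lambda_{N+1})/2>0$. Let $0<\varepsilon\le\gamma$, $0<\delta<1$ and*
$$m\ge\frac{\sigma_m^2+\sigma_{m,0}^2}{\varepsilon^2\delta}.$$
*Under either sampling scheme, with probability at least $1-\delta$, we have $\hat\lambda_N>0$ and*
$$
\|K_N-\hat K_N\|_{\mathbb H\to L^2_\mu}\le\frac{2\sqrt{\lambda_1}}{\gamma}\,\varepsilon. \tag{2}
$$
*If moreover $S$ is injective and $K\mathbb H\subset\mathbb H$, then $K_{\mathbb H}=K|_{\mathbb H}$ is bounded on $\mathbb H$, and on the same event*
$$
\|K-\hat K_N\|_{\mathbb H\to L^2_\mu}\le\sqrt{\lambda_{N+1}}\,\|K_{\mathbb H}\|+\frac{2\sqrt{\lambda_1}}{\gamma}\,\varepsilon. \tag{3}
$$

This contains (1) and Theorem 4.5 of [1]. Indeed, $\gamma\ge\delta_N$ and $\sigma_m^2+\sigma_{m,0}^2\le2s^2$, so our hypotheses are weaker. Also $\|\varphi\|_1\ge\lambda_1$ and $\|\varphi\|_1\ge N\lambda_N$, so
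$$c_N\ge\frac{N(N+1)}2\cdot\frac{2\sqrt{\lambda_1}}{\gamma}.$$
In the Ornstein–Uhlenbeck example of [1], the eigenvalues are $\lambda_i=\lambda_1q^{i-1}$ with $0<q<1$. There the constant drops from order $Nq^{-2N}$ to order $q^{-N}$.

The only perturbation result we use is Weyl's inequality, which [1] also uses. It follows directly from the min–max principle and states that
$$|\lambda_j-\hat\lambda_j|\le\|C-\hat C\|$$
for non-negative compact operators [7, Corollary II.2.3].

Two ideas are borrowed. Comparing matrix entries between two eigenbases is the classical way to prove Lipschitz estimates in Hilbert–Schmidt norm. See [8] for such estimates and [9] for the same device in principal component analysis. Controlling the $L^2_\mu$-norm by a shifted empirical covariance is standard in kernel ridge regression; compare [10]. The new step is the weighted inequality (7), which handles inversion, truncation and the change of norm together.

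## 3. Proof of Theorem 1

By Markov's inequality and a union bound, with probability at least $1-\delta$,
$$
\|C-\hat C\|_{HS}\le\varepsilon,\qquad\|T-\hat T\|_{HS}\le\varepsilon. \tag{4}
$$
Assume (4). The rest of the proof is deterministic.

**Step 1: a weight.** Let $\tau=(\lambda_N+\lambda_{N+1})/2$, so that $\tau\ge\gamma$ and $\tau+\gamma=\lambda_N$. Since $\varepsilon\le\gamma$, Weyl's inequality gives
$$
\hat\lambda_N\ge\tau\ge\hat\lambda_{N+1}. \tag{5}
$$
In particular $\hat\lambda_N>0$. Put $W=(\hat C+\gamma I)^{1/2}$, with eigenvalues $w_j=(\hat\lambda_j+\gamma)^{1/2}$. Since $S^*S=C\le W^2$, we have $\|Sv\|\le\|Wv\|$ for all $v\in\mathbb H$. The function $x\mapsto\sqrt{x+\gamma}/x$ is decreasing, so (5) gives
$$
\frac{w_j}{\hat\lambda_j}\le\frac{\sqrt{\lambda_N}}{\tau}\quad(j\le N),\qquad\quad w_j\le\sqrt{\lambda_N}\quad(j>N). \tag{6}
$$

**Step 2: a scalar inequality.** For all $i,j$,
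$$
w_j\,|a_i-\hat a_j|\,\sqrt{\lambda_i}\ \le\ \frac{|\lambda_i-\hat\lambda_j|}{\gamma}. \tag{7}
$$
If $i,j>N$, the left side is zero. If $i,j\le N$, it equals
$$\frac{w_j}{\hat\lambda_j\sqrt{\lambda_i}}\,|\lambda_i-\hat\lambda_j|,$$
and the prefactor is at most $1/\tau\le1/\gamma$ by (6).

In the two remaining cases the right side of (7) is at least $1$, by (5). By (6), the left side is
$$
\frac{w_j}{\sqrt{\lambda_i}}\le1\quad(i\le N<j),\qquad\quad
\frac{w_j\sqrt{\lambda_i}}{\hat\lambda_j}\le\frac{\sqrt{\lambda_N\lambda_{N+1}}}{\tau}\le1\quad(j\le N<i).
$$

**Step 3: Parseval.** Put $B=W(A-\hat A)$. Then
$$
\begin{aligned}
\langle BC^{1/2}f_i,\hat f_j\rangle&=w_j(a_i-\hat a_j)\sqrt{\lambda_i}\,\langle f_i,\hat f_j\rangle,\\
\langle(C-\hat C)f_i,\hat f_j\rangle&=(\lambda_i-\hat\lambda_j)\,\langle f_i,\hat f_j\rangle.
\end{aligned}
$$
Square these and sum over $i,j$. By (7) and (4), we get $\|BC^{1/2}\|_{HS}\le\varepsilon/\gamma$. Since $\|BS^*\|^2=\|BCB^*\|=\|BC^{1/2}\|^2$, it follows that $\|BS^*\|\le\varepsilon/\gamma$.

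Now $T=S^*KS$ with $\|KS\|\le\sqrt{\lambda_1}$, and $\|W\hat A\|\le\sqrt{\lambda_N}/\tau$ by (6). Hence
$$
\begin{aligned}
\|S(AT-\hat A\hat T)\|&\le\|W(AT-\hat A\hat T)\|
=\|BS^*KS+W\hat A(T-\hat T)\|\\
&\le\frac{\sqrt{\lambda_1}}{\gamma}\,\varepsilon+\frac{\sqrt{\lambda_N}}{\tau}\,\varepsilon
\le\frac{2\sqrt{\lambda_1}}{\gamma}\,\varepsilon .
\end{aligned}
$$
This proves (2).

**The invariant case.** We argue as in [1]. The relation $SK_{\mathbb H}=KS$ and the injectivity of $S$ show that $K_{\mathbb H}$ has closed graph, so it is bounded. Also $T=CK_{\mathbb H}$. Thus $K_N=PK_{\mathbb H}$, where $P=AC$ is the orthogonal projection onto the span of $f_1,\dots,f_N$. Therefore
$$\|KS-SK_N\|=\|S(I-P)K_{\mathbb H}\|\le\sqrt{\lambda_{N+1}}\,\|K_{\mathbb H}\|,$$
and (3) follows from (2). ∎

**Remark.** The deterministic implication from (4) to (2) is sharp up to an absolute constant already for $N=1$. On $\mathbb R^2$, take $C=\operatorname{diag}(\lambda_1,\lambda_2)$, $S=C^{1/2}$ and $K=I$. Let $\hat C=\hat T$ be $C$ conjugated by a rotation through a small angle $\theta$. Then $K_1-\hat K_1=(C-\hat C)/(2\gamma)$ is $|\sin\theta|$ times an orthogonal matrix. So (4) holds with $\varepsilon=2\sqrt2\,\gamma|\sin\theta|$, and the error equals $\sqrt{\lambda_1}\,\varepsilon/(2\sqrt2\,\gamma)$.

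## 4. The exact variances

This section makes the sample size in Theorem 1 explicit and reproves Theorem 3.1 of [1]. The proof there uses fourfold integrals and an appendix on integrability for $K^*$. Conditioning on $x_1$ makes both unnecessary.

Let $Q$ be the orthogonal projection of $L^2_\mu$ onto the functions of mean zero. It commutes with $K$. Let $K_0$ be the restriction of $K$ to the range of $Q$. Put
$$
Z_k=\Phi(x_k)\otimes\Phi(y_k),\qquad g_{ij}=f_j\cdot Kf_i,\qquad h_{ij}=f_i\cdot K^*f_j,
$$
$$
V=\langle K\varphi,\varphi\rangle_\mu-\|T\|_{HS}^2,\qquad
V_0=\|\varphi\|_\mu^2-\|C\|_{HS}^2,\qquad
F_m(z)=2\sum_{k=1}^{m-1}\Big(1-\frac km\Big)z^{k-1}.
$$

**Theorem 2.** *Under either sampling scheme,*
$$
\sigma_m^2=V+2\sum_{k=1}^{m-1}\Big(1-\frac km\Big)\,\mathbb E\langle Z_0-T,Z_k-T\rangle_{HS}. \tag{8}
$$
*Under independent sampling, $\sigma_m^2=V$ and $\sigma_{m,0}^2=V_0$. Under trajectory sampling,*
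$$
\begin{aligned}
\sigma_m^2&=V+\sum_{i,j}\langle Qh_{ij},F_m(K_0)Qg_{ij}\rangle_\mu\ \le\ (1+\|F_m(K_0)\|)\,V,\\
\sigma_{m,0}^2&=V_0+\sum_{i,j}\langle Q(f_if_j),K_0F_m(K_0)Q(f_if_j)\rangle_\mu\ \le\ (1+\|F_m(K_0)\|)\,V_0.
\end{aligned} \tag{9}
$$

*Proof.* The sequence $(Z_k)$ is stationary with mean $T$, and
$$\mathbb E\|Z_0-T\|_{HS}^2=\mathbb E[\varphi(x_0)\varphi(y_0)]-\|T\|_{HS}^2=V.$$
Expanding the square in the definition of $\sigma_m^2$ gives (8). Under independent sampling the cross terms vanish.

For a trajectory, consider the matrix entries
$$Z_k^{ij}=\langle Z_kf_i,f_j\rangle=f_j(x_k)f_i(x_{k+1}).$$
They are square integrable, and $\sum_{i,j}\operatorname{Var}Z_k^{ij}=V$. For $k\ge1$,
$$
\mathbb E[Z_k^{ij}\mid x_0,x_1]=(K^{k-1}g_{ij})(x_1),\qquad
\mathbb E[Z_0^{ij}\mid x_1]=h_{ij}(x_1). \tag{10}
$$
The first identity is the Markov property. The second holds because $\mathbb E[u(x_0)v(x_1)]=\langle K^*u,v\rangle_\mu$ for all $u,v\in L^2_\mu$, which says that $\mathbb E[u(x_0)\mid x_1]=(K^*u)(x_1)$.

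Conditioning does not increase variance. So (10) with $k=1$ shows that $g_{ij},h_{ij}\in L^2_\mu$ and
$$
\sum_{i,j}\|Qg_{ij}\|_\mu^2\le V,\qquad\sum_{i,j}\|Qh_{ij}\|_\mu^2\le V. \tag{11}
$$
Parseval's identity, followed by the two identities in (10), gives
$$
\mathbb E\langle Z_0-T,Z_k-T\rangle_{HS}
=\sum_{i,j}\operatorname{Cov}(Z_0^{ij},Z_k^{ij})
=\sum_{i,j}\langle Qh_{ij},K_0^{k-1}Qg_{ij}\rangle_\mu .
$$
The sums and expectations converge absolutely by Cauchy–Schwarz. Substituting into (8) gives the formula for $\sigma_m^2$. The upper bound follows from (11) and Cauchy–Schwarz.

For $\hat C$, make the same expansion with the entries $(f_if_j)(x_k)$. Their variances sum to $V_0$. On a trajectory their lag-$k$ covariances are $\langle Q(f_if_j),K_0^kQ(f_if_j)\rangle_\mu$. This gives the claims about $\sigma_{m,0}^2$. ∎

The second line of (9) and the following bound appear for finite dictionaries in [3]. Suppose that $I-K_0$ is boundedly invertible, as [1] assumes for trajectory sampling. The identity
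$$(1-z)F_m(z)=2\Big(1-\frac1m\sum_{k=0}^{m-1}z^k\Big)$$
gives $\|F_m(K_0)\|\le4\|(I-K_0)^{-1}\|$. So Theorem 1 applies whenever
$$m\ge\frac{(V+V_0)\,\big(1+4\|(I-K_0)^{-1}\|\big)}{\varepsilon^2\delta}.$$

## 5. Why both variances are needed

This section justifies our reading of $s^2$ in (1). It is not used in the proofs above.

If $\sigma_{m,0}\le\sigma_m$, then Theorem 1 gives (1) with $s^2=\sigma_m^2$. One such case is independent sampling with constant $\varphi$, as for Gaussian kernels. To see this, put $e_i=Sf_i/\sqrt{\lambda_i}$ for $\lambda_i>0$. These functions are orthonormal in $L^2_\mu$. Bessel's inequality and $\|K\|=\|K^*\|\le1$ give
$$
\|T\|_{HS}^2=\sum_{i,j}\lambda_i\lambda_j\langle Ke_i,e_j\rangle_\mu^2
\le\sum_{i,j}\frac{\lambda_i^2+\lambda_j^2}2\langle Ke_i,e_j\rangle_\mu^2\le\|C\|_{HS}^2,
$$
so $V_0\le V$. In general, however, $\sigma_{m,0}$ cannot be omitted.

**Proposition 3.** *Statement (1) with $s^2=\sigma_m^2$ is false under both sampling schemes, even for the Ornstein–Uhlenbeck process and a bounded kernel satisfying all assumptions of [1].*

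*Proof.* We place the leading eigenfunction on a set that the sample is unlikely to visit.

*The process and the kernel.* Take $dX_t=-X_t\,dt+dW_t$. Its invariant measure $\mu$ is Gaussian and ergodic, and $\|K_0\|=e^{-t}$ at lag $t$.

Choose a bounded interval $J$ with $\mu(J)=10^{-7}$. Let $e_1$ be a continuous function supported in $J$, with mean zero and $\|e_1\|_\mu=1$. Let $e_2\equiv1$. By Gram–Schmidt, extend these to an orthonormal basis $(e_i)$ of $L^2_\mu$ consisting of bounded continuous functions. Set $\lambda_1=2$ and $\lambda_2=1$, and choose $\lambda_3>\lambda_4>\cdots>0$ with
$$\sum_{i\ge3}\lambda_i\|e_i\|_\infty^2\le0.01.$$

The kernel $\kappa(x,y)=\sum_i\lambda_ie_i(x)e_i(y)$ is bounded and continuous. The functions $f_i=\sqrt{\lambda_i}\,e_i$ form an orthonormal basis of $\mathbb H$, and $Cf_i=\lambda_if_i$. Thus $S$ is injective with dense range, all eigenvalues are simple, and $\|\varphi\|_1\le3.01$.

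*The parameters.* Take $N=1$, $\varepsilon=1/30$, $\delta=1/2$ and $m=10^6$. Then $\delta_1=1/2$ and $c_1<15$, so $c_1\varepsilon<1/2$. Choose $t$ so large that $e^{-t}\le1/2$ and
$$V\le\langle K\varphi,\varphi\rangle_\mu\le\|\varphi\|_1^2+e^{-t}\|\varphi\|_\mu^2\le10.$$
Then $\|F_m(K_0)\|\le4$, so Theorem 2 gives $\sigma_m^2\le50$ under either scheme. Hence $2\sigma_m^2/(\varepsilon^2\delta)\le180000<m$. Statement (1) would make the error less than $1/2$ with probability at least $1/2$.

*The actual error.* With probability at least $1-m\mu(J)=0.9$, none of $x_0,\dots,x_{m-1}$ lies in $J$. On this event, $\|\Phi(x_k)-f_2\|\le0.1$ for all $k<m$.

Put $u=\hat f_1$, with its sign chosen so that $\alpha=\langle u,f_2\rangle\ge0$. Then $|u(x_k)-\alpha|\le0.1$. Since $f_2\equiv1$,
$$1=\langle\hat Cf_2,f_2\rangle\le\hat\lambda_1=\frac1m\sum_ku(x_k)^2\le(\alpha+0.1)^2\le1.21.$$
Thus $\alpha\ge0.9$. It follows that $\|Su\|_\mu\ge\sqrt{\lambda_2}\,\alpha\ge0.9$ and
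$$\langle\hat Tf_2,u\rangle=\frac1m\sum_ku(x_k)\ge0.8.$$
Therefore
$$\|S\hat K_1f_2\|_\mu=\frac{\langle\hat Tf_2,u\rangle}{\hat\lambda_1}\,\|Su\|_\mu\ge\frac{0.8\cdot0.9}{1.21}>\frac12.$$
On the other hand, $K$ fixes constants, so $K_1f_2=ACf_2=0$. As $f_2$ is a unit vector of $\mathbb H$, the error exceeds $1/2$ with probability at least $0.9$. This contradicts (1) with $s^2=\sigma_m^2$. ∎
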